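\documentclass[11pt]{article}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\renewcommand{\P}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\Db}{\overline{\mathbb{D}}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Xe}{X^{\mathrm{exc}}}
\newcommand{\Xb}{X^{\mathrm{br}}}
\newcommand{\lam}{\mathfrak{l}}

\title{A short proof of the convergence of random dissections\\ to stable laminations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider dissections of a regular polygon sampled with critical Boltzmann weights in the domain of attraction of a stable law of index $\theta\in(1,2]$. Kortchemski proved that, as the number of sides grows, they converge in distribution to the Brownian triangulation if $\theta=2$ and to the $\theta$-stable lamination if $\theta<2$. We give a short proof of this theorem in its full generality. The dissection is read along a random walk that makes one step per side of the polygon, so that no limit theorem for trees conditioned on their number of leaves is needed. One deterministic argument then gives both the convergence and the compactness of the limit, for all values of $\theta$.
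\end{abstract}

\section*{Introduction}

This article is concerned with the shape of large random dissections. A \emph{dissection} of a convex polygon is obtained by adding to its sides some diagonals, no two of which cross. When the vertices lie on the unit circle, a dissection is a compact subset of the closed unit disk $\Db$, and one may look for limits in the Hausdorff metric.

The first result of this kind is due to Aldous \cite{A1,A2}. Uniform triangulations of large regular polygons converge to the \emph{Brownian triangulation}, a random set coded by the Brownian excursion (see also \cite{LGP}). Many other noncrossing configurations have the same limit \cite{CK,Bet,KM17}.

Kortchemski \cite{K} introduced the following more general model. Let $\mu$ be a probability measure on the nonnegative integers with mean $1$ and $\mu_1=0$, in the domain of attraction of a stable law of index $\theta\in(1,2]$. Sample a dissection $\lam_n$ of the regular $(n+1)$-gon with probability proportional to the product of $\mu_{\deg(F)-1}$ over its faces $F$. The main result of \cite{K}, Theorem 3.1 there and below, is that $\lam_n$ converges in distribution. For $\theta=2$ the limit is the Brownian triangulation. For $\theta<2$ it is the \emph{stable lamination}, which is coded by the normalized excursion $\Xe$ of a spectrally positive stable process. Our purpose is to give a simpler proof of this result. We do not revisit the height process coding or the Hausdorff dimensions, which are also obtained in \cite{K}.

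The original proof has a probabilistic part and a geometric part. The dual tree of $\lam_n$ is a Galton--Watson tree conditioned on having $n$ leaves, and its {\L}ukasiewicz path has a random length. The probabilistic part is the invariance principle for this path, established in the separate article \cite{K12}. It combines concentration of the number of leaves, an intermediate conditioning on having at least $n$ leaves, absolute continuity, time reversal, and a Vervaat transformation at a random length. In the geometric part, the limit is first shown to be closed. The case $\theta=2$ is then settled by the maximality of the Brownian triangulation, and the case $\theta<2$ by approximating all chords by those that come from jumps. Deterministic criteria for related models, which build on these properties of the limit, are given in \cite{KM16}.

Let us describe our argument. We cut the {\L}ukasiewicz word of the dissection after each leaf. This yields exactly $n$ blocks, one for each side of the polygon but one. Up to a cyclic shift, the blocks are independent and identically distributed, conditioned only on their total sum. The block sums therefore form an ordinary random walk bridge of length $n$, whose time parameter is the position on the circle. This walk does not determine the dissection, because one large step could hide several large faces. However, a union bound shows that this happens with vanishing probability. We then prove directly that the set of edges converges to
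\[
\Bigl\{(s,t):\ s=t,\ \text{ or }\ s<t\text{ and }\Xe_{s-}=\Xe_t=\inf_{[s,t]}\Xe\Bigr\}.
\]
Every chord of the limit is approximated by comparing the minima of the walk over three intervals. Closedness is a consequence of the convergence, and neither maximality nor the density of the chords coming from jumps is used.

Several ingredients come from earlier work. The grouping into blocks is the transformation of Ehrenborg and M\'endez \cite{EM}, which appears for Galton--Watson trees in the work of Minami \cite{Min} and Rizzolo \cite{Riz}. Stufler \cite{Stu} and Stef\'ansson and Stufler \cite{SS} used it to study dissections as graphs. We are not aware of an earlier application to laminations. The route through bridges is that of Liggett \cite{Lig}, Vervaat \cite{Ver} and Duquesne \cite{Duq}. Lemma \ref{lem:path} recasts the path properties of \cite[Proposition 2.10]{K} and rests on the same fluctuation theory. The two halves of Proposition \ref{prop:edges} have counterparts in \cite[Lemmas 3.6--3.8]{K}. What we add is the observation that the block walk, together with the estimate on large steps, controls all the edges, and the uniform treatment of the geometry. No statement of \cite{K} or \cite{K12} is used. We rely only on classical facts about stable processes and unconditioned random walks, which are stated in Sections \ref{sec:stable} and \ref{sec:bridge}.

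Section \ref{sec:discrete} contains the coding of dissections. Section \ref{sec:continuous} defines the limit and proves the two path properties that we need. The theorem is stated and proved in Section \ref{sec:conv}.

Throughout, $\langle s,t\rangle$ denotes the line segment joining $e^{-2\ii\pi s}$ and $e^{-2\ii\pi t}$.

\section{The discrete setting: Dissections and walks}\label{sec:discrete}

\subsection{The Boltzmann model}

Fix $\theta\in(1,2]$ and a probability measure $\mu=(\mu_k)_{k\ge0}$ satisfying
\begin{equation}\tag{$H_\theta$}
\mu_1=0,\qquad \sum_{k\ge0}k\mu_k=1,\qquad \mu\text{ is in the domain of attraction of a $\theta$-stable law.}
\end{equation}
In particular $\mu_0>0$. For $n\ge2$, let $\LL_n$ be the set of dissections of the polygon with vertices $e^{-2\ii\pi k/(n+1)}$, $0\le k\le n$. We refer to a vertex by its index $k$. An \emph{edge} of $\omega\in\LL_n$ is one of its sides or diagonals, written $(i,j)$ with $0\le i<j\le n$. The degree of a face is its number of sides. Set
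\[
\pi(\omega)=\prod_{F\text{ face of }\omega}\mu_{\deg(F)-1},\qquad
Z_n=\sum_{\omega\in\LL_n}\pi(\omega),\qquad
\P^\mu_n(\omega)=\frac{\pi(\omega)}{Z_n}.
\]
All limits in $n$ are taken along the integers for which $Z_n>0$.

\subsection{Words and blocks}

We use words whose letters belong to $\{-1,1,2,3,\ldots\}$. A \emph{{\L}ukasiewicz word} is a word with sum $-1$ whose proper prefixes all have nonnegative sums.

Let $\omega\in\LL_n$. To each edge $(i,j)$ we attach a word $w(i,j)$. If $j=i+1$, it is the single letter $-1$. Otherwise, $(i,j)$ bounds a unique face whose vertices are of the form $i=i_0<i_1<\cdots<i_k=j$, and we set
\[
w(i,j)=(k-1)\,w(i_0,i_1)\,w(i_1,i_2)\cdots w(i_{k-1},i_k).
\]
The \emph{word of $\omega$} is $w(0,n)$. Each face $F$ contributes to it one letter $\deg(F)-2$.

A word starting with $k-1\ge1$ is a {\L}ukasiewicz word if and only if the rest of it is a concatenation of $k$ {\L}ukasiewicz words. This factorization is unique, since one must cut when the partial sums first reach $k-2,k-3,\ldots,-1$. By induction, $\omega\mapsto w(0,n)$ is a bijection from $\LL_n$ onto the set of {\L}ukasiewicz words with $n$ letters $-1$. The same induction shows that $w(i,j)$ is a {\L}ukasiewicz word, that it occurs in $w(0,n)$ as a factor containing the letters $-1$ of ranks $i+1,\ldots,j$, and that every letter of $w(0,n)$ begins one of these factors.

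\begin{defn}
A \emph{block} is a possibly empty string of positive letters followed by $-1$. For a block $\beta=(x_1,\ldots,x_m,-1)$, set
\[
r(\beta)=\max_{0\le l\le m}\ \min(x_1+\cdots+x_l,\ x_{l+1}+\cdots+x_m).
\]
The word of $\omega\in\LL_n$ is a concatenation of $n$ blocks. We let $W_k$ be the sum of the letters in the first $k$ blocks, and call $(W_k)_{0\le k\le n}$ the \emph{walk of $\omega$}. We write $r(\omega)$ for the largest value of $r$ on these blocks.
\end{defn}

For example, the hexagon with diagonals $(0,2)$ and $(2,5)$ has blocks $(1,1,-1)$, $(-1)$, $(2,-1)$, $(-1)$, $(-1)$ and walk $0,1,0,1,0,-1$. Erasing $(0,2)$ turns the first block into $(2,-1)$ and leaves the walk unchanged. The next lemma shows that $r(\omega)$ controls this loss of information.

\begin{lem}\label{lem:edges}
Let $\omega\in\LL_n$ have walk $W$.
\begin{enumerate}
\item[(i)] If $0\le i<n$ and $j=\min\{k>i:W_k<W_i\}$, then $(i,j)$ is an edge.
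\item[(ii)] If $(i,j)$ is an edge, then $W_k>W_j$ for $i<k<j$, and $W_j$ is within distance $r(\omega)+1$ of $W_i$ or of $W_{i+1}$.
\end{enumerate}
\end{lem}

\begin{proof}
The factor $w(i,j)$ starts in block $i+1$ and stops at the end of block $j$. Let $y$ be the sum of the letters of block $i+1$ that precede this factor, and let $z$ be the sum of the other positive letters of that block. Then $W_{i+1}=W_i+y+z-1$. Since $w(i,j)$ is a {\L}ukasiewicz word,
\[
W_j=W_i+y-1=W_{i+1}-z,\qquad W_k\ge W_i+y\quad\text{for }i<k<j.
\]
As $\min(y,z)\le r(\omega)$, this proves (ii). For (i), take the edge whose factor starts at the first letter of block $i+1$, so that $y=0$.
\end{proof}

\subsection{Sampling from independent blocks}

Let $\xi_1,\xi_2,\ldots$ be independent letters with $\P(\xi_1=k-1)=\mu_k$. Cutting this sequence after each $-1$ gives independent, identically distributed blocks $\beta_1,\beta_2,\ldots$. Let $S_k$ be the sum of the letters of $\beta_1,\ldots,\beta_k$. Then $S$ is a random walk started at $0$.

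\begin{prop}\label{prop:sample}
We have $\P(S_n=-1)=n\mu_0^nZ_n$. Condition on $S_n=-1$, and let $J$ be the first time at which $(S_k)_{0\le k\le n}$ is minimal. Then $\beta_{J+1}\cdots\beta_n\beta_1\cdots\beta_J$ is the word of a dissection with law $\P^\mu_n$.
\end{prop}

\begin{proof}
Within a block, only the last letter is negative. So a concatenation of $n$ blocks with sum $-1$ is a {\L}ukasiewicz word exactly when its first $k$ blocks have a nonnegative sum for every $k<n$. By the cycle lemma \cite[Lemma 6.1]{Pit}, the $n$ cyclic shifts of such a sequence of blocks are distinct, and exactly one has this property, namely the one starting after the first minimum. Each $\omega\in\LL_n$ thus arises from $n$ sequences of blocks, and each of these has probability $\mu_0^n\pi(\omega)$.
\end{proof}

\begin{lem}\label{lem:split}
For every $x>0$, we have $\P(r(\beta_1)>x)\le\P(S_1+1>x)^2$.
\end{lem}

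\begin{proof}
The positive letters of $\beta_1$ have sum $S_1+1$. Reveal them until their sum exceeds $x$, which happens with probability $\P(S_1+1>x)$. By the strong Markov property, the rest of the block is then an independent copy of $\beta_1$. If $r(\beta_1)>x$, the positive letters of this copy must also sum to more than $x$.
\end{proof}

\section{The continuous setting: The excursion and its lamination}\label{sec:continuous}

\subsection{The stable process, its excursion and its bridge}\label{sec:stable}

Let $X$ be the L\'evy process with no negative jumps such that $\E[e^{-\lambda X_t}]=e^{t\lambda^\theta}$ for $\lambda\ge 0$. The density $p_t$ of $X_t$ is continuous, vanishes at infinity, and satisfies $p_t(0)>0$. We use the following standard facts; see \cite[Chapters II and VIII]{Ber}.

\begin{enumerate}
\item[(F1)] The process $X$ immediately enters both $(0,\infty)$ and $(-\infty,0)$. For fixed $u>0$, the reversed process $(X_u-X_{(u-t)-})_{0\le t<u}$ has the law of $(X_t)_{0\le t<u}$.
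\item[(F2)] If $\theta=2$, then $X$ is a multiple of Brownian motion, and its local minima are almost surely at distinct levels. If $\theta<2$, the closure of $\{\sup_{[0,t]}X:t\ge0\}$ is the closed range of a stable subordinator of index $\theta-1$. This set is Lebesgue-null, so by scaling it almost surely avoids any given $x>0$.
\end{enumerate}

Let $(\gamma,\gamma+\zeta)$ be the excursion interval of $X$ above its running infimum that contains time $1$. The \emph{normalized excursion} can be defined by
\[
\Xe_t=\zeta^{-1/\theta}(X_{\gamma+\zeta t}-X_\gamma),\qquad 0\le t\le1
\]
(see \cite{Cha} or \cite[Section 3.2]{Duq}). It is c\`adl\`ag, has no negative jumps, is positive on $(0,1)$, and vanishes at $0$, $1-$ and $1$. We put $\Xe_{0-}=0$.

The \emph{bridge} $\Xb$ is the c\`adl\`ag process on $[0,1]$ with $\Xb_{1-}=\Xb_1=0$ whose law on $[0,a]$, for each $a<1$, has density $p_{1-a}(-X_a)/p_1(0)$ with respect to that of $X$. We extend it with period $1$. The last fact is due to Vervaat \cite{Ver} for $\theta=2$ and to Chaumont \cite{Cha} in general.

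\begin{enumerate}
\item[(F3)] Almost surely, the infimum of $\Xb$ on $[0,1]$ is attained, as a value or as a left limit, at a single time $U\in(0,1)$, and $\Xb$ is continuous at $U$. The process $(\Xb_{U+t}-\Xb_U)_{0\le t\le1}$ has the law of $\Xe$.
\end{enumerate}

\subsection{The lamination}

From now on we write $f=\Xe$ and $m(a,b)=\inf_{[a,b]}f$.

\begin{defn}\label{def:L}
Let $R$ be the set of pairs $0\le s\le t\le1$ such that $s=t$ or $f(s-)=f(t)=m(s,t)$. Set
\[
L(\Xe)=\bigcup_{(s,t)\in R}\langle s,t\rangle .
\]
\end{defn}

For $\theta=2$ this is the usual definition of the Brownian triangulation. We check in Remark \ref{rem:same} that for $\theta<2$ it is the stable lamination of \cite{K}.

\begin{lem}\label{lem:path}
The following properties hold almost surely.
\begin{enumerate}
\item[(i)] If $f$ jumps at $u$, then it takes values smaller than $f(u-)$ in every left neighborhood of $u$, and values smaller than $f(u)$ in every right neighborhood of $u$.
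\item[(ii)] Let $(s,t)\in R$ with $s<t$ and $(s,t)\ne(0,1)$. Then $0<s<t<1$, and whenever $0<a<s<b<c<t<d<1$,
\begin{align*}
m(c,d)<f(t)&<m(b,c)&&\text{if }\theta<2,\\
\max\bigl(m(a,b),m(c,d)\bigr)&<m(b,c)&&\text{if }\theta=2.
\end{align*}
\end{enumerate}
\end{lem}

\begin{proof}
The path $f$ is a piece of $X$, up to increasing affine changes of time and space. Assertion (i) and the displayed inequalities are unaffected by such changes, so they can be checked on $X$.

The jump times of $X$ are covered by countably many stopping times, and by (F1) the process goes below its current value immediately after each of them. This is the second half of (i). Likewise, the process reversed at an integer time goes above its current value immediately after each of its jumps. This is the first half.

Since $f\ge0$, assertion (i) implies that $f(u-)>0$ for $u\in(0,1)$. So in (ii) the level $h=f(s-)=f(t)$ is positive, and $0<s<t<1$. Clearly $m(a,b)$ and $m(c,d)$ are at most $h$, while $m(b,c)\ge h$.

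Let $\theta=2$. If the inequality failed, $f$ would have a local minimum at level $h$ in $[b,c]$, and another at $s$ or at $t$. This contradicts (F2).

Let $\theta<2$. We claim that almost surely, for all rationals $0<u<v$,
\begin{equation}\label{eq:avoid}
\inf_{[u,v]}X\ne X_{s-}\quad\text{for every $s\in(0,u)$ such that $X\ge X_{s-}$ on $[s,u]$.}
\end{equation}
Indeed, $x=X_u-\inf_{[u,v]}X$ is positive and is independent of the process reversed at time $u$. If \eqref{eq:avoid} failed for some $s$, the supremum of the reversed process over $[0,u-s]$ would equal $x$. By (F2) this has probability zero. Now view $s,b,c,t,d$ as times of $X$. Choosing $s<u<b<c<v<t$ in \eqref{eq:avoid} gives $m(b,c)>h$. Choosing $c<u<t<v<d$ gives $m(c,d)<h$.
\end{proof}

\begin{rem}\label{rem:same}
For $\theta<2$, the stable lamination is defined in \cite{K} as the union of the circle and of the chords $\langle s,t\rangle$ with $s<t=\inf\{u>s:f(u)\le f(s-)\}$. Such a pair belongs to $R$, because $f\ge f(s-)$ on $[s,t)$ and $f(t)\le f(s-)\le f(t-)\le f(t)$. Conversely, if $(s,t)\in R$ and $s<t$, then $f>f(s-)$ on $(s,t)$, by Lemma \ref{lem:path}(ii) or, for the pair $(0,1)$, by positivity. So the two definitions agree.
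\end{rem}

\section{Convergence of the dissections}\label{sec:conv}

We can now state the theorem.

\begin{thm}[Kortchemski \cite{K}]\label{thm:main}
Let $\theta\in(1,2]$, let $\mu$ satisfy $(H_\theta)$, and let $\lam_n$ have law $\P^\mu_n$ whenever $Z_n>0$. Then $L(\Xe)$ is almost surely a compact union of noncrossing chords, and
\[
\lam_n\ \xrightarrow[n\to\infty]{(d)}\ L(\Xe)
\]
for the Hausdorff distance on the compact subsets of $\Db$. The limit is the Brownian triangulation if $\theta=2$, and the $\theta$-stable lamination if $\theta<2$.
\end{thm}

\begin{rem}
We make no aperiodicity assumption, so uniform $p$-angulations are covered. When $\theta=2$, the variance of $\mu$ may be infinite.
\end{rem}

\subsection{The limit of the walk}\label{sec:bridge}

\begin{lem}\label{lem:attraction}
There are constants $B_n\to\infty$ such that $S_n/B_n$ converges in distribution to $X_1$.
\end{lem}

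\begin{proof}
Let $\varphi$ and $\psi$ be the characteristic functions of $\xi_1$ and $S_1$, and put $g(u)=\varphi(u)-\mu_0e^{-\ii u}$. Conditioning on the first letter gives $\psi(u)=\mu_0e^{-\ii u}+g(u)\psi(u)$. Hence
\[
\psi(u)-1=\frac{\varphi(u)-1}{1-g(u)},\qquad\text{and}\qquad 1-g(u)\to\mu_0\quad\text{as }u\to0.
\]
The variable $\xi_1$ is centered and bounded below. So $(H_\theta)$ provides $A_n\to\infty$ such that $(\xi_1+\cdots+\xi_n)/A_n$ converges in distribution to $X_1$. Equivalently \cite[Section XVII.1]{Fel}, $n(\varphi(u/A_n)-1)$ tends to the characteristic exponent $(-\ii u)^\theta$ of $X_1$. With $B_n=\mu_0^{-1/\theta}A_n$, the display shows that $n(\psi(u/B_n)-1)$ has the same limit.
\end{proof}

The conclusion of Lemma \ref{lem:attraction} has three classical consequences.
\begin{enumerate}
\item[(W1)] The sequence $(B_n)$ is regularly varying with index $1/\theta$, and $n\P(S_1>\eps B_n)$ is bounded for each $\eps>0$ \cite[Section XVII.5]{Fel}.
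\item[(W2)] The process $X^n_t=S_{\lfloor nt\rfloor}/B_n$ converges in distribution to $X$ for the Skorokhod $J_1$ topology \cite{Sko}.
\item[(W3)] Let $\ell$ be the largest integer such that $S_1\in-1+\ell\Z$ almost surely. By Gnedenko's local limit theorem \cite[Theorem 4.2.1]{IL},
\[
\sup_{x\in-n+\ell\Z}\Bigl|\frac{B_n}{\ell}\,\P(S_n=x)-p_1(x/B_n)\Bigr|\longrightarrow0.
\]
\end{enumerate}
If $Z_n>0$, then $-1\in-n+\ell\Z$ by Proposition \ref{prop:sample}. Therefore $\P(S_n=-1)\sim\ell p_1(0)/B_n$.

\begin{prop}\label{prop:bridge}
Let $r_n=\max_{k\le n}r(\beta_k)$. Conditionally on $S_n=-1$, the ratio $r_n/B_n$ tends to $0$ in probability, and $(X^n_t)_{0\le t\le1}$ converges in distribution to $\Xb$ for the $J_1$ topology.
\end{prop}

\begin{proof}
By Lemma \ref{lem:split} and (W1), and because $\theta>1$,
\[
\P(r_n>\eps B_n\mid S_n=-1)\le\frac{n\,\P(S_1+1>\eps B_n)^2}{\P(S_n=-1)}=O\Bigl(\frac{B_n}{n}\Bigr)\longrightarrow0.
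\]

The second assertion goes back to Liggett \cite{Lig}, and we include the usual argument. Fix $a\in(0,1)$ and let $k=\lfloor an\rfloor$. The conditional law of $(S_0,\ldots,S_k)$ has density $D_n(S_k)$ with respect to the unconditioned law. By (W1) and (W3),
\[
D_n(x)=\frac{\P(S_{n-k}=-1-x)}{\P(S_n=-1)}=\frac{p_{1-a}(-x/B_n)}{p_1(0)}+o(1),
\]
uniformly in $x\in-k+\ell\Z$. Together with (W2), this gives the convergence on $[0,a]$. Since $X^n_1=-1/B_n$, all finite-dimensional marginals on $[0,1]$ converge.

As $\Xb$ is continuous at $1$, it remains by \cite[Theorem 13.3]{Bil} to show that
\[
\sup\bigl\{\min(|X^n_t-X^n_s|,\,|X^n_u-X^n_t|):\ s\le t\le u\le s+\delta\bigr\}
\]
tends to $0$ in probability as $n\to\infty$ and then $\delta\to0$. For times in $[0,2/3]$, this follows from the convergence on that interval. The conditioned steps are exchangeable, so it also holds for times in $[\lceil n/3\rceil/n,1]$. For small $\delta$ and large $n$, every interval of length $\delta$ lies in one of these two.
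\end{proof}

We will use only one feature of the $J_1$ convergence, which is easily carried through the cyclic shift. Let $W^n$ denote the walk of $\lam_n$.

\begin{lem}\label{lem:coupling}
The dissections $\lam_n$ and the excursion $f$ can be defined on one probability space so that, almost surely, $r(\lam_n)/B_n\to0$ and the following holds.
\begin{enumerate}
\item[(C)] If $0\le k_n\le n$ and $k_n/n\to t$ along a subsequence, then along that subsequence $W^n_{k_n}/B_n$ is bounded and its limit points belong to $\{f(t-),f(t)\}$.
\end{enumerate}
\end{lem}

\begin{proof}
By Skorokhod's representation theorem, we may assume that $(X^n,r_n/B_n)\to(\Xb,0)$ almost surely, where $X^n$ is now the conditioned walk. We sample the blocks from their conditional law given $(X^n,r_n)$, and build $\lam_n$ as in Proposition \ref{prop:sample}. Then $r(\lam_n)=r_n$. Write $S^n$ for the conditioned walk, extended by $S^n_{n+k}=S^n_k-1$, and $J_n$ for its first minimum in $[0,n]$. Thus $W^n_k=S^n_{J_n+k}-S^n_{J_n}$.

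The $J_1$ convergence means that $X^n-\Xb\circ\lambda_n\to0$ uniformly, for some time changes $\lambda_n$ tending uniformly to the identity. So the analog of (C) holds for $S^n$ and $\Xb$ on $[0,1]$, and by periodicity on $[0,2]$.

We have $S^n_{J_n}\le S^n_{\lfloor nU\rfloor}$, and $S^n_{\lfloor nU\rfloor}/B_n\to\Xb_U$. Hence every limit point $u$ of $J_n/n$ satisfies $\min(\Xb_{u-},\Xb_u)\le\Xb_U$, which forces $u=U$ by (F3). It follows that $J_n/n\to U$ and $S^n_{J_n}/B_n\to\Xb_U$. So (C) holds with $f(t)=\Xb_{U+t}-\Xb_U$, which is a normalized excursion by (F3).
\end{proof}

\subsection{The limit of the edges}

The rest of the proof is deterministic. Fix an outcome for which the conclusions of Lemmas \ref{lem:path} and \ref{lem:coupling} hold, and set
\[
E_n=\{(i/n,j/n):\ (i,j)\text{ is an edge of }\lam_n\}.
\]

\begin{prop}\label{prop:edges}
\begin{enumerate}
\item[(i)] Every subsequential limit of points of $E_n$ belongs to $R$.
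\item[(ii)] For every $(s,t)\in R$, the distance from $(s,t)$ to $E_n$ tends to $0$.
\end{enumerate}
\end{prop}

\begin{proof}
(i) Let $(i_n,j_n)$ be edges with $(i_n/n,j_n/n)\to(s,t)$ along a subsequence. We may assume that $s<t$ and that $W^n_{j_n}/B_n$ has a limit $h$. By (C), Lemma \ref{lem:edges}(ii) and the fact that $r(\lam_n)/B_n\to0$,
\[
h\in\{f(t-),f(t)\},\qquad h\in\{f(s-),f(s)\},\qquad f\ge h\ \text{ on }[s,t).
\]
Here the last inequality is obtained first at the continuity points of $f$ in $(s,t)$, and then by right-continuity. In view of this inequality, Lemma \ref{lem:path}(i) excludes $h=f(s)$ if $s$ is a jump time, and excludes $h=f(t-)$ if $t$ is a jump time. So $h=f(s-)=f(t)$ in all cases, and $(s,t)\in R$.

(ii) The sides $(i,i+1)$ and $(0,n)$ take care of the cases $s=t$ and $(s,t)=(0,1)$. Otherwise $0<s<t<1$. Fix $\eps\in(0,s)$, and choose continuity points $b,c,d$ of $f$ with $s<b<c<t<d<1$, such that $b$ is within $\eps$ of $s$, and $c,d$ are within $\eps$ of $t$. We claim that some continuity point $a\in(s-\eps,b)$ satisfies
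\begin{equation}\label{eq:three}
m(c,d)<m(a,c)<m(b,c).
\end{equation}
This follows from Lemma \ref{lem:path}(ii).
\begin{enumerate}
\item[$-$] If $\theta<2$, then $m(c,d)<f(t)<m(b,c)$, and $m(a,c)\to f(s-)=f(t)$ as $a\uparrow s$. So any continuity point slightly smaller than $s$ will do.
\item[$-$] If $\theta=2$, then $a\mapsto m(a,c)$ is continuous, is smaller than $m(b,c)$ for $a<s$, and equals $m(b,c)$ at $b$. Since $m(c,d)<m(b,c)$, the intermediate value theorem applies.
\end{enumerate}

Put $m_n(u,v)=\min\{W^n_k:un\le k\le vn\}$. If $u<v$ are continuity points of $f$, then $m_n(u,v)/B_n\to m(u,v)$. Indeed, (C) applied to minimizers gives the lower bound, and (C) applied at the continuity points in $(u,v)$ gives the upper bound. So for large $n$,
\[
m_n(c,d)<m_n(a,c)<m_n(b,c).
\]
Let $i$ minimize $W^n$ over $[an,cn]$, and let $j=\min\{k>i:W^n_k<W^n_i\}$. The right inequality gives $i<bn$. The choice of $i$ gives $j>cn$, and the left inequality gives $j\le dn$. By Lemma \ref{lem:edges}(i), $(i,j)$ is an edge, and it satisfies $|i/n-s|\le\eps$ and $|j/n-t|\le\eps$.
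\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By Proposition \ref{prop:edges}, $R$ is the set of all subsequential limits of points of $E_n$, so it is closed. Since $[0,1]^2$ is compact, the two assertions of that proposition then say that $E_n\to R$ in the Hausdorff metric. Now
\[
\lam_n=\bigcup_{(s,t)\in E_n}\Bigl\langle\frac{ns}{n+1},\frac{nt}{n+1}\Bigr\rangle,
\]
and $(s,t)\mapsto\langle s,t\rangle$ is Lipschitz for the Hausdorff metric. Hence $L(\Xe)$ is compact, and $\lam_n\to L(\Xe)$ almost surely in the coupling of Lemma \ref{lem:coupling}. Two chords of $L(\Xe)$ cannot cross, since the edges approximating them would cross as well. Definition \ref{def:L} and Remark \ref{rem:same} identify the limit.
\end{proof}

\begin{thebibliography}{99}
\small

\bibitem{A1} D. Aldous. Triangulating the circle, at random. \emph{Amer. Math. Monthly} 101 (1994), 223--233.

\bibitem{A2} D. Aldous. Recursive self-similarity for random trees, random triangulations and Brownian excursion. \emph{Ann. Probab.} 22 (1994), 527--545.

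\bibitem{Ber} J. Bertoin. \emph{L\'evy Processes}. Cambridge Univ. Press, 1996.

\bibitem{Bet} J. Bettinelli. Convergence of uniform noncrossing partitions toward the Brownian triangulation. arXiv:1711.04872.

\bibitem{Bil} P. Billingsley. \emph{Convergence of Probability Measures}, 2nd ed. Wiley, 1999.

\bibitem{Cha} L. Chaumont. Excursion normalis\'ee, m\'eandre et pont pour les processus de L\'evy stables. \emph{Bull. Sci. Math.} 121 (1997), 377--403.

\bibitem{CK} N. Curien and I. Kortchemski. Random non-crossing plane configurations: a conditioned Galton--Watson tree approach. \emph{Random Structures Algorithms} 45 (2014), 236--260.

\bibitem{Duq} T. Duquesne. A limit theorem for the contour process of conditioned Galton--Watson trees. \emph{Ann. Probab.} 31 (2003), 996--1027.

\bibitem{EM} R. Ehrenborg and M. M\'endez. Schr\"oder parenthesizations and chordates. \emph{J. Combin. Theory Ser. A} 67 (1994), 127--139.

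\bibitem{Fel} W. Feller. \emph{An Introduction to Probability Theory and Its Applications}, Vol. II, 2nd ed. Wiley, 1971.

\bibitem{IL} I. A. Ibragimov and Yu. V. Linnik. \emph{Independent and Stationary Sequences of Random Variables}. Wolters-Noordhoff, 1971.

\bibitem{K12} I. Kortchemski. Invariance principles for Galton--Watson trees conditioned on the number of leaves. \emph{Stochastic Process. Appl.} 122 (2012), 3126--3172.

\bibitem{K} I. Kortchemski. Random stable laminations of the disk. \emph{Ann. Probab.} 42 (2014), 725--759.

\bibitem{KM16} I. Kortchemski and C. Marzouk. Triangulating stable laminations. \emph{Electron. J. Probab.} 21 (2016). arXiv:1509.02829.

\bibitem{KM17} I. Kortchemski and C. Marzouk. Simply generated non-crossing partitions. \emph{Combin. Probab. Comput.} 26 (2017), 560--592.

\bibitem{LGP} J.-F. Le Gall and F. Paulin. Scaling limits of bipartite planar maps are homeomorphic to the 2-sphere. \emph{Geom. Funct. Anal.} 18 (2008), 893--918.

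\bibitem{Lig} T. M. Liggett. An invariance principle for conditioned sums of independent random variables. \emph{J. Math. Mech.} 18 (1968), 559--570.

\bibitem{Min} N. Minami. On the number of vertices with a given degree in a Galton--Watson tree. \emph{Adv. in Appl. Probab.} 37 (2005), 229--264.

\bibitem{Pit} J. Pitman. \emph{Combinatorial Stochastic Processes}. Lecture Notes in Math. 1875, Springer, 2006.

\bibitem{Riz} D. Rizzolo. Scaling limits of Markov branching trees and Galton--Watson trees conditioned on the number of vertices with out-degree in a given set. \emph{Ann. Inst. Henri Poincar\'e Probab. Stat.} 51 (2015), 512--532.

\bibitem{Sko} A. V. Skorokhod. Limit theorems for stochastic processes with independent increments. \emph{Theory Probab. Appl.} 2 (1957), 138--171.

\bibitem{SS} S. \"O. Stef\'ansson and B. Stufler. Geometry of large Boltzmann outerplanar maps. \emph{Random Structures Algorithms} 55 (2019), 742--771.

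\bibitem{Stu} B. Stufler. Limits of random tree-like discrete structures. \emph{Probab. Surv.} 17 (2020), 318--477.

\bibitem{Ver} W. Vervaat. A relation between Brownian bridge and Brownian excursion. \emph{Ann. Probab.} 7 (1979), 143--149.

\end{thebibliography}

\end{document}
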